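\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of a Bernstein theorem]{An elementary proof of the Bernstein theorem for special Lagrangian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this note we give a short proof of Yuan's theorem \cite{Y1} that quadratic polynomials are the only smooth convex entire solutions of the special Lagrangian equation
\begin{equation}\label{Eslg}
\arctan\lambda_{1}+\cdots+\arctan\lambda_{n}=c.
\end{equation}
Here $\lambda_{1},\dots,\lambda_{n}$ denote the eigenvalues of $D^{2}u$. The proof rests on one integration by parts and the Poincar\'e inequality in a Euclidean ball. It uses no geometric measure theory, no elliptic regularity theory, and no Harnack inequality or maximum principle.

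Harvey and Lawson \cite{HL} found that \eqref{Eslg} holds for some constant $c$ exactly when the gradient graph of $u$ is a minimal submanifold. We recall the reason in Section 2. The result can therefore be stated as follows.

\begin{theorem}[Yuan]\label{Tconvex}
Let $u\in C^{\infty}(\mathbb{R}^{n})$ be convex. If the graph $M=(x,Du(x))$ is minimal in $\mathbb{R}^{n}\times\mathbb{R}^{n}$, then it is a plane, that is, $u$ is a quadratic polynomial.
\end{theorem}

In \cite[Theorem 1.2]{Y1}, a further compactness argument relaxes convexity to $D^{2}u\geq-\varepsilon(n)I$ for a small unspecified $\varepsilon(n)>0$. Our proof covers this extension at the same time, with an explicit constant.

\begin{theorem}\label{Tsemi}
The conclusion of Theorem \ref{Tconvex} still holds if convexity is replaced by $D^{2}u\geq-\varepsilon I$ for a constant $0\leq\varepsilon<1/\sqrt{3}$.
\end{theorem}

This range of $\varepsilon$ is also due to Yuan; see Warren and Yuan \cite{WY}, who pass slightly beyond $1/\sqrt{3}$ by means of Allard's theorem. We do not treat that refinement. Nor do we treat the separate three dimensional result \cite[Theorem 1.3]{Y1}, which comes from the flatness of three dimensional graphical minimal cones \cite{FC}.

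Fu \cite{F} classified the entire solutions of \eqref{Eslg} for $n=2$, and Jost and Xin \cite{JX} handled convex solutions with bounded Hessian. Yuan removed the bound by rotating the coordinates. He then blew $M$ down to a possibly singular minimal cone, and showed that the cone is flat by dimension reduction, the strong maximum principle for the volume element, and Allard's theorem. The generalizations by Tsui and Wang \cite{TW}, Warren and Yuan \cite{WY}, Ding \cite{D}, and recently Lee and Wang \cite{LW} also go through minimal cones. Under conditions involving the phase $c$, one can instead rotate to an equation covered by the Evans--Krylov theorem \cite{Y2,OY,MS}.

The idea of our proof is to use the monotonicity formula twice. After Yuan's rotation, $M$ is the gradient graph of a function $v$ with bounded Hessian, and its volume element $V$ is bounded and satisfies $\triangle_{g}\log V\geq\delta|D^{3}v|^{2}$. The monotonicity formula with weight $\log V$ then forces $R^{2-n}\int_{B_{R}}|D^{3}v|^{2}$ to tend to zero along a sequence of radii $R\to\infty$. By the Poincar\'e inequality, $D^{2}v$ is nearly constant in the mean on these balls. So $M$ has the density of a plane at infinity, and the same formula with weight $1$ shows that $M$ is a plane. No singular object ever appears.

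The ingredients have the following origins. The rotation, which goes back to Lewy, and the formula for $\triangle_{g}\log V$ are from \cite{Y1}; for the latter see also \cite{TW}. We rederive the formula in a few lines from the complex determinant. The weighted monotonicity formula is the classical identity behind the mean value inequality of Michael and Simon \cite{MiS}. Finishing by its equality case is the last step of \cite{Y1}, credited there to Tian. That a bounded, strongly subharmonic function produces a scale of small energy is known from harmonic map theory, see Giaquinta and Hildebrandt \cite{GH}. The closest work in this respect is that of Jost, Xin, and Yang \cite{JXY}. They apply this ``telescoping trick'' to minimal graphs with $\sup V<3$, and follow it with an iteration that shrinks the Gauss image. (After the rotation of a convex solution, $V$ can be as large as $2^{n/2}$.) What we add is the observation that the small scales can be read off from the monotonicity formula and fed straight back into it, so that neither an iteration nor an $\varepsilon$-regularity theorem is needed.

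\medskip
\textbf{Notation.} We write $i=\sqrt{-1}$, $t_{+}=\max\{t,0\}$, $v_{abc}=\partial_{a}\partial_{b}\partial_{c}v$, and $|D^{3}v|^{2}=\sum_{a,b,c}v_{abc}^{2}$. Indices run from $1$ to $n$, and $B_{r}=\{x\in\mathbb{R}^{n}:|x|<r\}$.

\section{Preliminary computations}

For $v\in C^{\infty}(\mathbb{R}^{n})$, the graph $X=(x,Dv(x))$ has metric $g=I+(D^{2}v)^{2}$, volume form $d\mu=V\,dx$ with $V=\sqrt{\det g}$, and Laplacian $\triangle_{g}=V^{-1}\sum_{a,b}\partial_{a}(Vg^{ab}\partial_{b})$. It is minimal when $\triangle_{g}X=0$. In this section $\lambda_{a}$ are the eigenvalues of $D^{2}v$, and $\Theta=\sum_{a}\arctan\lambda_{a}$.

The map $z=x+iDv$ has Jacobian matrix $Z=I+iD^{2}v$, with
\[
\det Z=Ve^{i\Theta},\qquad Z^{-1}=g^{-1}\overline{Z}.
\]
The cofactor matrix of a Jacobian is divergence free. This says that $\sum_{a,b}\partial_{a}(e^{i\Theta}Vg^{ab}\partial_{b}\bar{z})=0$, or
\[
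\triangle_{g}\bar{z}=-iZ^{-1}D\Theta.
\]
Hence the graph is minimal if and only if $\Theta$ is constant. In that case $\triangle_{g}x=0$, so $\triangle_{g}$ has no first order terms: $\triangle_{g}=\sum_{a,b}g^{ab}\partial_{a}\partial_{b}$.

\begin{lemma}\label{Lvol}
Let $(x,Dv)$ be minimal, with $-KI\leq D^{2}v\leq KI$ for some $0\leq K<\sqrt{3}$. Then
\[
\triangle_{g}\log V\geq\delta\,|D^{3}v|^{2},\qquad\text{where }\delta=\frac{1}{64}\Big(1-\frac{K^{2}}{3}\Big)>0.
\]
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in $\mathbb{R}^{n}$ in which $D^{2}v$ is diagonal at the given point. There $Z^{-1}$ is diagonal with entries $w_{a}=g^{aa}(1-i\lambda_{a})$, where $g^{aa}=(1+\lambda_{a}^{2})^{-1}\geq1/4$. Differentiate $\log V+i\Theta=\log\det Z$ twice in $x_{c}$. As $\Theta$ is constant,
\begin{align*}
\partial_{c}^{2}\log V
&=\operatorname{tr}\big(Z^{-1}\partial_{c}^{2}Z\big)-\operatorname{tr}\big((Z^{-1}\partial_{c}Z)^{2}\big)\\
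&=i\sum_{a}w_{a}v_{aacc}+\sum_{a,b}w_{a}w_{b}v_{abc}^{2}.
\end{align*}
Multiply by $\bar{w}_{c}$, sum over $c$, and take real parts. The left side becomes $\triangle_{g}\log V$. The fourth derivatives drop out, because the matrix $(v_{aacc})_{a,c}$ is real and symmetric, so that $\sum_{a,c}v_{aacc}w_{a}\bar{w}_{c}$ is real. Thus
\begin{align*}
\triangle_{g}\log V
&=\sum_{a,b,c}g^{aa}g^{bb}g^{cc}v_{abc}^{2}\,\big(1-\lambda_{a}\lambda_{b}+\lambda_{b}\lambda_{c}+\lambda_{c}\lambda_{a}\big)\\
&=\sum_{a,b,c}g^{aa}g^{bb}g^{cc}v_{abc}^{2}\,\Big(1+\frac{\lambda_{a}\lambda_{b}+\lambda_{b}\lambda_{c}+\lambda_{c}\lambda_{a}}{3}\Big),
\end{align*}
where we averaged over cyclic permutations of $a,b,c$. The function $t_{1}t_{2}+t_{2}t_{3}+t_{3}t_{1}$ is affine in each variable, so its minimum on $[-K,K]^{3}$ is attained at a vertex and equals $-K^{2}$. The lemma follows.
\end{proof}

Next comes the monotonicity formula. For $f\in C^{\infty}(\mathbb{R}^{n})$ and $r>0$ put
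\[
\eta=\Big(1-\frac{|X|^{2}}{r^{2}}\Big)_{+},\qquad m_{f}(r)=r^{-n}\int f\,\eta^{2}\,d\mu.
\]
Since $|X|\geq|x|$, the function $\eta$ vanishes outside $B_{r}$. Let $X^{\top}$ and $X^{\perp}$ be the components of $X$ tangent and normal to the graph.

\begin{lemma}\label{Lmono}
If $(x,Dv)$ is minimal, then
\begin{equation}\label{Emono}
r\,m_{f}'(r)=\frac{r^{2-n}}{6}\int\eta^{3}\triangle_{g}f\,d\mu+\frac{4}{r^{n+2}}\int f\,\eta\,|X^{\perp}|^{2}\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla_{g}|X|^{2}=2X^{\top}$ and, by minimality, $\triangle_{g}|X|^{2}=2n$. Therefore
\[
\frac{r^{2}}{6}\triangle_{g}\eta^{3}=-n\eta^{2}+4\eta\frac{|X^{\top}|^{2}}{r^{2}},
\qquad\text{while}\qquad
r^{n+1}\partial_{r}\big(r^{-n}\eta^{2}\big)=-n\eta^{2}+4\eta\frac{|X|^{2}}{r^{2}}.
\]
Subtract the first identity from the second and integrate against $r^{-n}f\,d\mu$. As $\eta^{3}$ is $C^{2}$ with compact support, we may move $\triangle_{g}$ onto $f$, which gives \eqref{Emono}.
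\end{proof}

\section{Proof of theorems}

Theorem \ref{Tconvex} is the case $\varepsilon=0$ of Theorem \ref{Tsemi}. In that case the constants below are $\alpha=\gamma=\pi/4$ and $K=1$.

\begin{proof}[Proof of Theorem \ref{Tsemi}]
Step A. We bound the Hessian by the rotation of \cite{Y1}. Write the eigenvalues of $D^{2}u$ as $\tan\theta_{a}$ with $-\arctan\varepsilon\leq\theta_{a}<\pi/2$. Let $\alpha$ be the midpoint of this interval and $\gamma$ half its length. Since $\arctan\varepsilon<\pi/6$, we have $|\theta_{a}-\alpha|\leq\gamma<\pi/3$. In coordinates of $\mathbb{R}^{n}\times\mathbb{R}^{n}$ rotated by $\alpha$, the points of $M$ are
\[
\tilde{x}=x\cos\alpha+Du(x)\sin\alpha,\qquad\tilde{y}=-x\sin\alpha+Du(x)\cos\alpha.
\]
An orthonormal eigenbasis of $D^{2}u$ diagonalizes both $\partial\tilde{x}/\partial x$ and $\partial\tilde{y}/\partial x$, with respective eigenvalues
\[
\frac{\cos(\theta_{a}-\alpha)}{\cos\theta_{a}}\geq\frac{1}{2}\qquad\text{and}\qquad\frac{\sin(\theta_{a}-\alpha)}{\cos\theta_{a}}.
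\]
So $x\mapsto\tilde{x}$ is a local diffeomorphism, and integration along segments gives $|\tilde{x}(p)-\tilde{x}(q)|\geq|p-q|/2$. It is therefore injective with open and closed image, hence a diffeomorphism of $\mathbb{R}^{n}$. The matrix $\partial\tilde{y}/\partial\tilde{x}$ is symmetric with eigenvalues $\tan(\theta_{a}-\alpha)$. Thus $\tilde{y}=Dv(\tilde{x})$ for some $v\in C^{\infty}(\mathbb{R}^{n})$ with
\[
-KI\leq D^{2}v\leq KI,\qquad K=\tan\gamma<\sqrt{3}.
\]
We drop the tildes and translate $M$ so that $Dv(0)=0$. Rigid motions preserve minimality, so Section 2 applies to $X=(x,Dv)$. Moreover
\begin{equation}\label{Ebounds}
|X|\leq2|x|,\qquad1\leq V\leq2^{n}.
\end{equation}

Step B. We show that a sequence of blow-downs of $v$ has a quadratic limit. Set $v_{r}(x)=r^{-2}v(rx)$, and take $f=\log V$ in Lemma \ref{Lmono}. By \eqref{Ebounds}, $f\geq0$ and $m_{f}$ is bounded on $(0,\infty)$. Also $\eta\geq3/4$ on $B_{r/4}$. Discarding the last term in \eqref{Emono} and using Lemma \ref{Lvol}, we get
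\[
r\,m_{f}'(r)\geq\delta'\Big(\frac{r}{4}\Big)^{2-n}\int_{B_{r/4}}|D^{3}v|^{2}\,dx=\delta'\int_{B_{1}}|D^{3}v_{r/4}|^{2}\,dx
\]
with $\delta'=\delta'(n,K)>0$. If the right side stayed above a positive constant for all large $r$, then $m_{f}$ would grow at least logarithmically. Hence there are radii $R_{k}\to\infty$ with
\[
\int_{B_{1}}|D^{3}v_{R_{k}}|^{2}\,dx\to0.
\]
The averages of $D^{2}v_{R_{k}}$ over $B_{1}$ are bounded, so along a subsequence they converge to a symmetric matrix $Q$. By the Poincar\'e inequality, $D^{2}v_{R_{k}}\to Q$ in $L^{2}(B_{1})$. The maps $Dv_{R_{k}}$ are $K$-Lipschitz and vanish at $0$, so a subsequence converges uniformly. Its limit vanishes at $0$ and has weak derivative $Q$. Passing to a further subsequence, we have on $B_{1}$
\begin{equation}\label{Econv}
Dv_{R_{k}}\to Qx\ \text{ uniformly},\qquad D^{2}v_{R_{k}}\to Q\ \text{ almost everywhere}.
\end{equation}

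Step C. Now take $f=1$ in Lemma \ref{Lmono}. It shows that
\[
m_{1}(r)=\int_{B_{1}}\big(1-|x|^{2}-|Dv_{r}|^{2}\big)_{+}^{2}\sqrt{\det\big(I+(D^{2}v_{r})^{2}\big)}\,dx
\]
is nondecreasing in $r$. By \eqref{Econv}, bounded convergence, and the substitution $\xi=(I+Q^{2})^{1/2}x$,
\[
\lim_{k\to\infty}m_{1}(R_{k})=\int\big(1-|x|^{2}-|Qx|^{2}\big)_{+}^{2}\sqrt{\det(I+Q^{2})}\,dx=\int\big(1-|\xi|^{2}\big)_{+}^{2}\,d\xi.
\]
This number does not depend on $Q$. As $r\to0$, the smoothness of $v$ gives $Dv_{r}\to D^{2}v(0)x$ and $D^{2}v_{r}\to D^{2}v(0)$ uniformly on $B_{1}$, so $m_{1}(r)$ tends to the same number. Hence $m_{1}$ is constant, and \eqref{Emono} yields $X^{\perp}\equiv0$.

Tangent vectors at $x$ have the form $(e,D^{2}v(x)e)$, so $X^{\perp}=0$ means $Dv(x)=D^{2}v(x)x$. Then $Dv(tx)/t$ has zero derivative in $t>0$, and letting $t\to0$ we find $Dv(x)=D^{2}v(0)x$. Thus $M$ is a plane. In the original coordinates $Du$ is affine, and $u$ is a quadratic polynomial.
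\end{proof}

\textbf{Remark.} In Steps B and C the Lagrangian structure enters only through Lemma \ref{Lvol}. With $Dv$ replaced by a smooth, globally Lipschitz map $F:\mathbb{R}^{n}\to\mathbb{R}^{N}$, the same steps show that a minimal graph $(x,F(x))$ is a plane whenever it carries a bounded smooth function $f\geq0$ with $\triangle_{g}f\geq|D^{2}F|^{2}$.

\end{document}
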